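\documentclass{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{times}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sEnd}{\mathcal{E}nd}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Nilp}{Nilp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}

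\begin{document}

\title{Stable bundles in the fibers of the Hitchin map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over a curve of genus at least five, we prove that Higgs bundles with stable underlying bundle are dense in every fiber of the Hitchin map, in all ranks and degrees. Furthermore, at the general point of each irreducible component of the global nilpotent cone, the Higgs field preserves the Harder--Narasimhan filtration of the underlying bundle. Both results follow from a generic vanishing theorem for morphisms between the bundles underlying two such components.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The cotangent bundle and the Hitchin fibers}

Let $X$ be a smooth projective complex curve of genus $g \geq 2$. Hitchin \cite{Hitchin} constructed his integrable system on the cotangent bundle $T^*\calN^s$ of the moduli space of stable bundles of rank $n$ and degree $d$. The system becomes proper when $T^*\calN^s$ is enlarged to the moduli space $\calM$ of semistable Higgs bundles \cite{Nitsure, Simpson}, on which it is given by the characteristic polynomial
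$$
    h: \calM \longrightarrow \calA = \bigoplus_{i=1}^n H^0(X, K^i).
$$
The dimension of $\calM \setminus T^*\calN^s$ is usually much larger than that of a fiber of $h$. One is therefore led to the following question:
\begin{center}
    does every irreducible component of every Hitchin fiber meet $T^*\calN^s$?
\end{center}

Very stable bundles exist by Laumon \cite{Laumon}, and $h$ is surjective on their cotangent spaces \cite{BNR, PP}. Thus every fiber meets $T^*\calN^s$, which answers the question for irreducible fibers. The difficulty lies with the reducible fibers, and above all with the nilpotent cone $h^{-1}(0)$. Its components were classified by Bradlow--Garc\'ia-Prada--Gothen--Heinloth \cite{BGGH} and Bozec \cite{Bozec}, by numerical conditions for the semistability of the \textit{Higgs bundle}. The underlying \textit{vector bundles} were studied by Pal--Pauly \cite{PalPauly} in rank two, and by Pe\'on-Nieto \cite{PN} for Higgs fields of square zero, using the solution of Lange's conjecture by Russo--Teixidor i Bigas \cite{RT}. On an arbitrary component these bundles are iterated extensions in which neither the graded pieces nor the extension classes need be general, and to our knowledge the question has remained open in arbitrary rank and degree. We answer it when $g \geq 5$.

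\begin{thm}[Theorem \ref{thm density}] \label{thm intro}
    Let $g \geq 5$. For every $n \geq 1$, every $d$ and every $a \in \calA$, the Higgs bundles whose underlying bundle is stable form a dense open subset of $h^{-1}(a)$.
\end{thm}

In spectral terms, the general sheaf in any component of the semistable compactified Jacobian of any spectral curve, reduced or not, has stable direct image on $X$. This is an analogue for degenerate spectral covers of a conjecture of Beauville \cite{Beauville} on covers by smooth curves. That conjecture (see \cite{CLV}) is not addressed here.

\subsection{Harder--Narasimhan filtrations on the nilpotent cone}

We deduce Theorem \ref{thm intro} from a statement about the whole stack $\Nilp_n$ of nilpotent Higgs bundles, including its unstable components. On an elliptic curve a Higgs field is an endomorphism, so it preserves the Harder--Narasimhan filtration; Hennecart \cite{Hennecart} uses this in his study of sheaves with nilpotent singular support. For $g \geq 2$ this fails at special points of $\Nilp_n$. We show that for $g \geq 5$ it still holds at the general point of every component (Theorem \ref{thm HN}), and that such a point is stable exactly when its underlying bundle is (Theorem \ref{thm stable}).

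There are two further consequences. The first is an analogue of Lange's conjecture: a Jordan type is realized by a nilpotent Higgs field on a semistable bundle whenever the obvious slope inequalities hold (Corollary \ref{cor Jordan}). The second is that a sheaf on $\Bun_n$ with nilpotent singular support vanishes on the stable locus exactly when its singular support contains no stable Higgs bundle (Corollary \ref{cor sheaves}). In this sense the stable part of the nilpotent cone is entirely visible from $\calN^s$, where Donagi--Pantev \cite{DP} propose to construct Hecke eigensheaves.

\subsection{Lagrangians and generic vanishing}

Since $\Nilp_n$ is a conic Lagrangian \cite{Laumon}, each of its components is the conormal variety of a substack $B \subset \Bun_n$, which we call a \textit{nilpotent substack}. Let $E \in B$ be general, and let $S \subset E$ be a step of its Harder--Narasimhan filtration, with quotient $Q$. All elements of $\Hom(Q, S \otimes K)$ are conormal to $B$. If they generate $\sHom(Q,S) \otimes K$ at some point $x$, a trace computation shows that every conormal vector preserves $S$. By Serre duality it suffices to know that $\Hom(S, Q(x)) = 0$.

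Slopes alone do not give this vanishing. Bundles of slope greater than $2g-2$ can fail to be generically globally generated when their rank is large compared with $g$, a phenomenon which is central to the work of Landesman--Litt \cite{LL}; see Example \ref{ex universal extension}. Twisting by a general line bundle does not help, because of Raynaud's examples \cite{Raynaud}. We show instead that $S$ and $Q$ move \textit{independently} in nilpotent substacks, and that general members of two nilpotent substacks satisfy
$$
    \mu_{\max}(Q) \leq \mu_{\min}(S) + 1 \quad \Longrightarrow \quad \Hom(S,Q) = 0
$$
with no restriction on the ranks (Theorem \ref{thm vanishing}).

For general vector bundles this is a weak form of Hirschowitz's lemma \cite{Hirschowitz, RT}. As in those works and in Schofield's theory of general quiver representations \cite{Schofield}, we study the kernel, image and cokernel of a general morphism. Two further inputs adapt the method to the nilpotent cone. Cokernels of general morphisms again sweep out nilpotent substacks, which allows an induction on the rank. Moreover, the obstruction space that vanishes for general bundles is now a linear space of nilpotent matrices, so a theorem of Gerstenhaber \cite{Gerstenhaber} bounds it by about half of its a priori size. The remaining loss is the reason for the hypothesis $g \geq 5$. We do not settle the cases $g = 2,3,4$.

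\subsection{Organization}

In Section \ref{sect nilpotent} we introduce nilpotent substacks and two operations that preserve them. In Section \ref{sect vanishing} we prove the generic vanishing theorem, and in Section \ref{sect stability} we deduce the results on stability and pass to moduli spaces. The bounds on sections of vector bundles that we use are collected in Appendix \ref{appendix}.

\subsection{Notations and conventions}

\subsubsection{Curves and bundles}
We work over $\CC$. The curve $X$ is connected, of genus $g \geq 2$, with canonical bundle $K$; the hypothesis $g \geq 5$ is stated wherever it is needed. We write $\hom(S,Q) = \dim \Hom(S,Q)$. The \textit{slopes} of a bundle are the slopes of the graded pieces of its Harder--Narasimhan (HN) filtration, and $\mu_{\max}$, $\mu_{\min}$ are the largest and the smallest. Tensor products and finite pullbacks of semistable bundles are semistable.

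\subsubsection{Substacks and charts}
We write $\Bun_n$ for the smooth stack of bundles of rank $n \geq 0$ and arbitrary degree. A \textit{substack} is always integral and closed, and \textit{general} means belonging to a dense open subset. At a smooth point $E$ of a substack $B$ we have the tangent space and its annihilator under Serre duality,
$$
    T_EB \subset H^1(\sEnd\, E), \qquad T_E^\perp B \subset H^0(\sEnd\, E \otimes K).
$$
The Higgs fields in $T_E^\perp B$ are called \textit{conormal} to $B$. A \textit{chart} of $B$ is a smooth morphism $U \to B$ from a smooth irreducible variety; its Kodaira--Spencer map is onto $T_EB$ at every point. We shrink charts freely.

\subsubsection{Families} \label{subsubsect families}
A family of bundles $(E_t)$ over an irreducible variety $T$ \textit{sweeps out} the closure $B$ of the image of $T \to \Bun_n$. By generic smoothness, a dense open subset of $T$ is a chart of $B$. In particular, for general $t$ a Higgs field on $E_t$ is conormal to $B$ if and only if it annihilates the image of the Kodaira--Spencer map of the family. The same terminology applies to $\Bun_s \times \Bun_q$.

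\section{Lagrangians in the nilpotent cone} \label{sect nilpotent}

In this section we describe components of the nilpotent cone through their projections to $\Bun_n$. We then show that this class of substacks is preserved by passing to a rigid subbundle and its quotient, and by taking the cokernel of a general morphism from a fixed bundle.

\subsection{Nilpotent substacks}

Let $\Nilp_n \subset T^*\Bun_n$ be the closed locus of Higgs bundles with nilpotent Higgs field.

\begin{thm}[Laumon \cite{Laumon}; see also \cite{Ginzburg}] \label{thm Laumon}
    $\Nilp_n$ is a conic Lagrangian in $T^*\Bun_n$. In particular it has pure dimension $n^2(g-1)$.
\end{thm}

\begin{defn}
    A substack $B \subset \Bun_n$ is \textit{nilpotent} if $T_E^\perp B$ consists of nilpotent Higgs fields for general $E \in B$.
\end{defn}

An irreducible closed conic Lagrangian is the closure of the conormal bundle of the smooth locus of its projection. Thus Theorem \ref{thm Laumon} gives a bijection between irreducible components of $\Nilp_n$ and nilpotent substacks of $\Bun_n$. The general point of the component attached to $B$ is a pair $(E,\phi)$ with $E \in B$ general and $\phi \in T_E^\perp B$. We always shrink a chart of a nilpotent substack so that all conormal vectors at all of its points are nilpotent.

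\begin{lem} \label{lem basic}
    \begin{enumerate}
        \item If $B$ is nilpotent, then so are $B^\vee$ and $B \otimes M$ for any line bundle $M$. If $\deg M = 0$, then $B \otimes M = B$.
        \item Let $B \subset \Bun_s \times \Bun_q$ be a substack whose general conormal space consists of pairs of nilpotent Higgs fields. Then $B$ is a product of two nilpotent substacks.
    \end{enumerate}
\end{lem}
\begin{proof}
    Dualizing and twisting preserve $\Nilp_n$, and twisting by the connected group $\Pic^0(X)$ preserves each irreducible component. This gives (1). In (2), the conormal variety of $B$ is an irreducible Lagrangian contained in the Lagrangian $\Nilp_s \times \Nilp_q$. It is therefore a component of the latter, that is, a product of two components.
\end{proof}

\subsection{Rigid subbundles}

Given a subbundle $S \subset E$ with quotient $Q$, let $\calP \subset \sEnd\, E$ be the sheaf of endomorphisms preserving $S$. Its orthogonal for the trace form is $\sHom(Q,S)$, and we have
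$$
    \sEnd\, E/\calP = \sHom(S,Q), \qquad \calP/\sHom(Q,S) = \sEnd\, S \oplus \sEnd\, Q.
$$

\begin{prop} \label{prop independence}
    Let $U$ be a chart of a nilpotent substack $B$, and let $0 \to S_u \to E_u \to Q_u \to 0$ be an exact sequence of families of bundles over $U$, where $(E_u)$ is the tautological family.
    \begin{enumerate}
        \item We have $\Hom(Q_u, S_u \otimes K) \subset T^\perp_{E_u}B$ for all $u$.
        \item If $\Hom(S_u,Q_u) = 0$ for general $u$, then the pairs $(S_u,Q_u)$ sweep out a product of two nilpotent substacks.
    \end{enumerate}
\end{prop}
\begin{proof}
    We omit $u$ from the notation. The Kodaira--Spencer map of $E$ lifts to a map $\kappa: T_uU \to H^1(\calP)$, which proves (1).

    For (2), let $u$ be general and let $(\theta_S, \theta_Q)$ be conormal to the substack swept out by the pairs $(S,Q)$. It defines a linear form on $H^1(\calP)$ which vanishes on the image of $\kappa$. Since $\Hom(S,Q) = 0$, the map $H^1(\calP) \to H^1(\sEnd\, E)$ is injective, so this form is the restriction of a Higgs field $\phi$ on $E$. Then $\phi$ is conormal to $B$, hence nilpotent. By construction its image in
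    $$
        H^0(\calP^\vee \otimes K) = H^0\big((\sEnd\, E/\sHom(Q,S)) \otimes K\big)
    $$
    is $(\theta_S,\theta_Q)$. In other words $\phi$ preserves $S$ and induces $\theta_S$ and $\theta_Q$, which are therefore nilpotent. We conclude by Lemma \ref{lem basic}(2).
\end{proof}

After shrinking $U$, the steps of the HN filtrations of the $E_u$ form families of subbundles, and both parts of the proposition apply to them.

\subsection{General morphisms from a fixed bundle} \label{subsect setup}

Fix a bundle $S$ and a substack $B \subset \Bun_q$, not necessarily nilpotent, such that $\Hom(S,Q) \neq 0$ for general $Q \in B$. Let $U$ be a chart of $B$ on which $\hom(S,Q_u)$ is constant. The spaces $\Hom(S,Q_u)$ then form a vector bundle over $U$, compatibly with arbitrary base change. To a morphism $\psi: S \to Q$ we attach the bundles
$$
    N = \ker \psi, \qquad I = S/N, \qquad J = \text{the saturation of } \psi(S) \text{ in } Q, \qquad C = Q/J.
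$$
Thus $\psi$ factors as $S \twoheadrightarrow I \hookrightarrow J \hookrightarrow Q$, and $I$ and $J$ have the same rank $r$.

Let $T$ be a dense open subset of the variety of pairs $(u,\psi)$, small enough that $r \geq 1$ is constant and that $Q/\psi(S)$, $N$, $I$, $J$, $C$ vary in flat families. The quotients $S \to I$ define a morphism
$$
    \nu: T \longrightarrow \Quot(S).
$$
Shrinking $T$ again, we assume that $\nu$ is smooth onto a smooth locally closed subvariety. Its fibers are then smooth, with tangent spaces $\ker d\nu$.

At a point of $T$, let $V \subset \sHom(S,Q)$ be the subbundle of morphisms sending $N$ into $J$. It fits into an exact sequence
\begin{equation} \label{eqn V}
    0 \longrightarrow \sHom(I,J) \longrightarrow V \longrightarrow \sHom(N,J) \oplus \sHom(I,C) \longrightarrow 0,
\end{equation}
and $a \mapsto a\psi$ defines a morphism $\sEnd\, Q \to V$.

\begin{lem} \label{lem Petri}
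    At every point of $T$ we have $H^0(V) = \Hom(S,Q)$, and the induced map $T_QB \to H^1(V)$ is zero.
\end{lem}
\begin{proof}
    A tangent vector to $T$ gives a first order deformation $(Q_\varepsilon, \psi_\varepsilon)$. Trivialize $Q_\varepsilon$ on an affine cover of $X$, with cocycle $(a_{ij})$. Then $\psi_\varepsilon = \psi + \varepsilon \psi_i$ on the $i$th open set, and $\psi_i - \psi_j = a_{ij}\psi$.

    The minors of size $r+1$ of the universal morphism vanish on the reduced scheme $X \times T$. The tangent space to the determinantal variety at a linear map of rank exactly $r$ consists of the maps sending its kernel into its image. Hence each $\psi_i$ lies in $V$ at the generic point of $X$, and so everywhere. It follows that $(a_{ij}\psi)$ is a coboundary in $V$. Every element of $T_QB$ comes from a tangent vector to $T$, which proves the second assertion. The first follows by taking $\psi_\varepsilon = \psi + \varepsilon f$ with $f \in \Hom(S,Q)$.
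\end{proof}

\begin{rem}
    The transpose of $H^1(\sEnd\, Q) \to H^1(\sHom(S,Q))$ sends $\psi' \in \Hom(Q, S \otimes K)$ to $\psi\psi'$. This is the moment map of Gaiotto's Lagrangian \cite{Gaiotto, GR} for the cotangent bundle of a space of matrices, and Lemma \ref{lem Petri} implies that its values are conormal to $B$. We will need the stronger statement for $V$.
\end{rem}

\begin{prop} \label{prop cokernel}
    Let $T'$ be a connected component of a fiber of $\nu$, and let $B'$ be the substack swept out by the bundles $C$ over $T'$. At a general point of $T'$, every $\theta \in T_C^\perp B'$ is induced by a Higgs field $\phi \in T_Q^\perp B$ which preserves $J$. In particular, if $B$ is nilpotent then so is $B'$.
\end{prop}
\begin{proof}
    Put $G = Q/\psi(S)$, and let $\pi: Q \to C$ and $\bar\pi: G \to C$ be the projections. The kernel of $\bar\pi$ is the torsion subsheaf of $G$, so $\bar\pi$ has a section $\sigma$.

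    Regard a first order deformation of $Q$ as an extension $0 \to Q \to Q_\varepsilon \to Q \to 0$ of $\calO_X$-modules. A deformation of the inclusion $I \hookrightarrow Q$ with $I$ fixed is a lift $I \to Q_\varepsilon$. Sending it to the extension $Q_\varepsilon/I$ of $G$ by $Q$ identifies such deformations with $\Ext^1(G,Q)$. We obtain maps
    $$
        \ker d\nu \overset{k}{\longrightarrow} \Ext^1(G,Q) \overset{p}{\longrightarrow} \Ext^1(Q,Q),
    $$
    and we claim that the image of $k$ is $p^{-1}(T_QB)$. One inclusion is clear. Conversely, if $p(v) \in T_QB$, then the corresponding $Q_\varepsilon$ is induced by a tangent vector to $U$. By base change, the morphism $S \to I \to Q_\varepsilon$ lifts this vector to $T$. The quotient $S \to I$ is constant along the lift, so the lift lies in $\ker d\nu$, and it maps to $v$.

    For $w \in \ker d\nu$, the surjection $Q_\varepsilon \to C_\varepsilon$ kills $I$, so it induces a morphism of extensions $Q_\varepsilon/I \to C_\varepsilon$. Thus the Kodaira--Spencer class $\kappa_C(w) \in \Ext^1(C,C)$ satisfies $\bar\pi^*\kappa_C(w) = \pi_*k(w)$, whence $\kappa_C(w) = \sigma^*\pi_*k(w)$.

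    Now let $\theta \in T_C^\perp B'$. By the last formula, the element
    $$
        \sigma\theta\pi \in \Hom(Q, G \otimes K) = \Ext^1(G,Q)^*
    $$
    annihilates $p^{-1}(T_QB)$. It is therefore the image of some $\phi \in T_Q^\perp B$ under the transpose of $p$, which is composition with $Q \to G$. Composing further with $\bar\pi$ gives $\pi\phi = \theta\pi$, as required.
\end{proof}

\section{Generic vanishing} \label{sect vanishing}

We now bound $\hom(S,Q)$ when $Q$ is general in a nilpotent substack. For an arbitrary fixed $S$ we obtain a bound with an error term that depends only on the rank of $S$. When $S$ also moves in a nilpotent substack, we apply this bound on both sides of the image of a general morphism, and the error terms are absorbed.

\subsection{The excess}

Write $t^+ = \max(t,0)$. For a bundle $W$ whose HN graded pieces have ranks $w_i$ and slopes $\mu_i$, set
$$
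    \Delta(W) := \max_{W' \subset W} \, (\deg W' - \rk W') = \sum_i w_i(\mu_i - 1)^+,
$$
where $W'$ runs over all subsheaves, including $0$. The function $\Delta$ is monotone for inclusions and additive for direct sums. If $S_i$ and $Q_j$ are the HN graded pieces of $S$ and $Q$, then
\begin{equation} \label{eqn Delta Hom}
    \Delta(\sHom(S,Q)) = \sum_{i,j} \rk S_i \cdot \rk Q_j \cdot \big(\mu(Q_j) - \mu(S_i) - 1\big)^+.
\end{equation}

\begin{defn}
    The \textit{excess} of a pair of bundles is
    $$
        e(S,Q) := \hom(S,Q) - \Delta(\sHom(S,Q)).
    $$
\end{defn}

We have $e(S,Q) = e(Q^\vee,S^\vee)$. By \eqref{eqn Delta Hom}, the excess is subadditive when $S$ or $Q$ is cut at a step of its HN filtration. Corollary \ref{cor bounds} provides, for every bundle $W$, the inequalities
\begin{equation} \label{eqn bounds}
    h^0(W) \leq \rk W + \Delta(W), \qquad h^0(W \otimes K) \leq g \rk W + \Delta(W).
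\end{equation}

\subsection{The basic inequality}

Nilpotency enters our estimates through the following classical result.

\begin{thm}[Gerstenhaber \cite{Gerstenhaber}] \label{thm Gerstenhaber}
    A linear space of nilpotent complex $r \times r$ matrices has dimension at most $r(r-1)/2$.
\end{thm}

\begin{prop} \label{prop inequality}
    In the setting of Section \ref{subsect setup}, suppose that $B$ is nilpotent. Then at every point of $T$,
    \begin{equation} \label{eqn key}
        e(S,Q) < e(N,J) + e(I,C) + \Delta(\sEnd\, I) - \frac{g-4}{2}\, r^2.
    \end{equation}
\end{prop}
\begin{proof}
    Write \eqref{eqn V} as $0 \to V_0 \to V \to W \to 0$, and let $c$ be the rank of the map $H^1(V_0) \to H^1(V)$. By Lemma \ref{lem Petri}, the long exact sequence and Riemann--Roch,
    $$
        \hom(S,Q) = h^0(V) = \deg V_0 - (g-1)r^2 + h^0(W) + c.
    $$
    Taking the preimage in $V$ of a subsheaf of $W$ which realizes $\Delta(W)$, we also get
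    $$
        \Delta(\sHom(S,Q)) \geq \deg V_0 - r^2 + \Delta(W).
    $$
    Subtracting, we obtain
    \begin{equation} \label{eqn before c}
        e(S,Q) \leq e(N,J) + e(I,C) - (g-2)r^2 + c.
    \end{equation}

    By Serre duality, $c$ is the dimension of the image $L$ of the restriction map
    $$
        H^0(V^\vee \otimes K) \longrightarrow H^0(V_0^\vee \otimes K).
    $$
    Since $V_0^\vee = \sHom(J,I)$ is a subsheaf of $\sEnd\, I$, we may view $L$ as a space of Higgs fields on $I$. We claim that they are nilpotent. Let $\psi' \in H^0(V^\vee \otimes K)$. By Lemma \ref{lem Petri}, its image $\phi$ under the transpose of $\sEnd\, Q \to V$ is conormal to $B$, hence nilpotent. At the generic point of $X$, lift $\psi'$ to a morphism $\widetilde\psi': Q \to S \otimes K$. There $I = J$ and $\phi = \psi\widetilde\psi'$. The restriction of $\phi$ to $J$ is the composite $J \to Q \to S \otimes K \to I \otimes K$, which is the image of $\psi'$ in $L$. This proves the claim.

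    Let $\mathcal{L} \subset \sEnd\, I$ be the subsheaf for which $\mathcal{L} \otimes K$ is generated by $L$. Applying Theorem \ref{thm Gerstenhaber} at a general point of $X$ gives $\rk \mathcal{L} \leq r(r-1)/2$. Thus by \eqref{eqn bounds},
    $$
        c \leq h^0(\mathcal{L} \otimes K) \leq g \rk \mathcal{L} + \Delta(\mathcal{L}) < \frac{g}{2}\, r^2 + \Delta(\sEnd\, I).
    $$
    Together with \eqref{eqn before c} this proves \eqref{eqn key}.
\end{proof}

\subsection{One fixed bundle}

\begin{prop} \label{prop one sided}
    Let $g \geq 5$. Let $S$ be any bundle, of rank $s$, and let $B \subset \Bun_q$ be nilpotent. Then $e(S,Q) \leq s^2/4$ for general $Q \in B$.
\end{prop}
\begin{proof}
    We argue by induction on $q$, for all $S$ at once. The case $q = 0$ is trivial. By subadditivity, and since $\sum_i (\rk S_i)^2 \leq s^2$, we may assume that $S$ is semistable. Let $\mu$ be its slope.

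    For general $Q \in B$, let $Q_+ \subset Q$ be the step of the HN filtration which collects the slopes $\geq \mu + 2$. Suppose first that $Q_+ \neq 0$. By Proposition \ref{prop independence}, the bundles $Q_+$ and $Q/Q_+$ sweep out nilpotent substacks $B_+$ and $B_-$. Applying Lemma \ref{lem semistable}(3) to the HN graded pieces of $\sHom(S,Q_+)$, we get $e(S, Q_+ \otimes M) \leq 0$ for general $M \in \Pic^0(X)$. By Lemma \ref{lem basic}(1), the bundle $Q_+ \otimes M$ lies in $B_+$, and it has the same HN type as $Q_+$. By semicontinuity, $e(S,Q_+) \leq 0$ for the general member of $B_+$. The induction hypothesis for $B_-$ then gives
    $$
        e(S,Q) \leq e(S,Q_+) + e(S,Q/Q_+) \leq s^2/4.
    $$

    Suppose now that $\mu_{\max}(Q) < \mu + 2$. If $\Hom(S,Q) = 0$ there is nothing to prove, so we are in the setting of Section \ref{subsect setup}. Choose a component $T'$ of a fiber of $\nu$, and a general point of $T'$. We bound the terms of \eqref{eqn key} at this point.
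    \begin{itemize}
        \item By \eqref{eqn bounds}, $e(N,J) \leq r(s-r)$.
        \item Along $T'$ the bundle $I$ is fixed, while $C$ sweeps out a nilpotent substack of $\Bun_{q-r}$ by Proposition \ref{prop cokernel}. By induction, $e(I,C) \leq r^2/4$.
        \item Since $I$ is a quotient of $S$ and a subsheaf of $Q$, its slopes lie in $[\mu, \mu+2)$. Two of them can differ by more than $1$ only if they lie on opposite sides of $\mu+1$, and they always differ by less than $2$. By \eqref{eqn Delta Hom}, $\Delta(\sEnd\, I) \leq r^2/4$.
    \end{itemize}
    As $g \geq 5$, we find
    \[
        e(S,Q) < r(s-r) + \frac{r^2}{4} + \frac{r^2}{4} - \frac{r^2}{2} = r(s-r) \leq \frac{s^2}{4}. \qedhere
    \]
\end{proof}

\subsection{Two moving bundles}

\begin{thm} \label{thm vanishing}
    Let $g \geq 5$, and let $B_1 \subset \Bun_s$ and $B_2 \subset \Bun_q$ be nilpotent. Suppose that the general pair $(S,Q) \in B_1 \times B_2$ satisfies $\mu_{\max}(Q) \leq \mu_{\min}(S) + 1$. Then the general pair satisfies $\Hom(S,Q) = 0$.
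\end{thm}
\begin{proof}
    Suppose not. Choose charts $U_i$ of $B_i$, and let $\widetilde{T}$ be the vector bundle of triples $(u_1,u_2,\psi)$ over a dense open subset of $U_1 \times U_2$ on which $\hom(S,Q)$ is constant. Shrink $\widetilde{T}$ so that the slope hypothesis holds everywhere and all the terms of \eqref{eqn key} are constant.

    A nonempty fiber of $\widetilde{T} \to U_1$ contains a variety $T$ as in Section \ref{subsect setup}, for the fixed bundle $S$ and the substack $B_2$. Hence \eqref{eqn key} holds. Along a component of a fiber of $\nu$, the bundle $I$ is fixed and $C$ sweeps out a nilpotent substack, so Proposition \ref{prop one sided} gives $e(I,C) \leq r^2/4$.

    Similarly, on a nonempty fiber of $\widetilde{T} \to U_2$ we consider the morphisms $\psi^\vee$ from the fixed bundle $Q^\vee$ to the members $S^\vee$ of the nilpotent substack $B_1^\vee$. For $\psi^\vee$ the roles of $I$ and $C$ are played by $J^\vee$ and $N^\vee$. Hence $e(N,J) = e(J^\vee,N^\vee) \leq r^2/4$.

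    Finally, the slopes of $I$ lie between $\mu_{\min}(S)$ and $\mu_{\max}(Q)$, so $\Delta(\sEnd\, I) = 0$. Now \eqref{eqn key} gives $e(S,Q) < 0$. But $\Delta(\sHom(S,Q)) = 0$ by the slope hypothesis, so $e(S,Q) = \hom(S,Q) > 0$, a contradiction.
\end{proof}

\section{Stability of the underlying bundle} \label{sect stability}

We apply Theorem \ref{thm vanishing} to the two halves of a filtration. This handles the HN filtration at once. To pass from semistability to stability we must also exclude bundles all of whose Jordan--H\"older factors are isomorphic. The result for arbitrary Hitchin fibers then follows by scaling the Higgs field.

\subsection{Harder--Narasimhan filtrations}

\begin{prop} \label{prop invariant}
    Let $g \geq 5$. In the setting of Proposition \ref{prop independence}, suppose that for general $u$ we have $\Hom(S_u,Q_u) = 0$ and $\mu_{\max}(Q_u) \leq \mu_{\min}(S_u)$. Then for general $u$, every $\phi \in T^\perp_{E_u}B$ preserves $S_u$.
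\end{prop}
\begin{proof}
    By Proposition \ref{prop independence}(2), the pairs $(S,Q)$ sweep out a product $B_1 \times B_2$ of nilpotent substacks. Fix $x \in X$. Theorem \ref{thm vanishing}, applied to $B_1$ and $B_2 \otimes \calO(x)$, gives $\Hom(S,Q(x)) = 0$ for general $u$. By Serre duality $H^1(\sHom(Q,S) \otimes K(-x)) = 0$, so $\sHom(Q,S) \otimes K$ is generated by global sections near $x$.

    Let $\phi \in T_E^\perp B$, and let $\beta: S \to Q \otimes K$ be the map that it induces. Every $\eta \in \Hom(Q,S \otimes K)$ is conormal to $B$ by Proposition \ref{prop independence}(1). Thus $\phi$, $\eta$ and $\phi+\eta$ are nilpotent, and
    $$
        2\tr(\beta\eta) = 2\tr(\phi\eta) = \tr\big((\phi+\eta)^2\big) - \tr(\phi^2) - \tr(\eta^2) = 0
    $$
    in $H^0(K^2)$. Since the sections $\eta$ generate near $x$, we conclude that $\beta = 0$.
\end{proof}

\begin{thm} \label{thm HN}
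    Let $g \geq 5$, and let $(E,\phi)$ be a general point of an irreducible component of $\Nilp_n$. Then $\phi$ preserves the HN filtration of $E$, and this filtration is also the HN filtration of the Higgs bundle $(E,\phi)$. In particular $(E,\phi)$ is semistable if and only if $E$ is.
\end{thm}
\begin{proof}
    Apply Proposition \ref{prop invariant} to each step of the HN filtration. The graded pieces are then Higgs bundles of decreasing slopes, and they are semistable because their underlying bundles are.
\end{proof}

The following example shows that the trace argument can break down at special points of $\Nilp_n$, in every genus.

\begin{ex} \label{ex universal extension}
    Consider the universal extension
    $$
        0 \longrightarrow K^{-1} \longrightarrow Q \longrightarrow H^1(K^{-1}) \otimes \calO \longrightarrow 0.
    $$
    By construction $H^0(Q) = 0$, and the map $H^1(K^{-1}) \to H^1(Q)$ is zero. A nonzero subsheaf of $Q$ of nonnegative degree would map isomorphically onto a trivial subbundle of $H^1(K^{-1}) \otimes \calO$ and so would have sections. Hence $\mu_{\max}(Q) < 0$, and $S = \calO$ is the first step of the HN filtration of $E = \calO \oplus Q$.

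    The inclusion of $K^{-1}$ defines a nilpotent Higgs field $\phi: E \to \calO \to Q \otimes K \to E \otimes K$ which does not preserve $S$. By Serre duality every $\eta \in \Hom(Q, K)$ vanishes on $K^{-1}$. So $\phi+\eta$ is nilpotent for all $\eta$, as it strictly lowers the flag $K^{-1} \subset \calO \oplus K^{-1} \subset E$.
\end{ex}

\subsection{Repeated Jordan--H\"older factors}

For a stable bundle $F$, we say that $E$ has \textit{type} $(F,k)$ if it is semistable with associated graded bundle $F^{\oplus k}$. A Higgs field $\phi$ on such a bundle is \textit{balanced} if
$$
    \frac{\tr(\phi|_A)}{\rk A} = \frac{\tr \phi}{\rk E} \in H^0(K)
$$
for every nonzero $\phi$-invariant subbundle $A \subset E$ of slope $\mu(F)$. A substack is \textit{balanced of type} $(F,k)$ if its general member has type $(F,k)$, for this fixed $F$, and all conormal vectors at its general member are balanced.

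\begin{lem} \label{lem no balanced}
    There is no balanced substack of type $(F,k)$ with $k \geq 2$.
\end{lem}
\begin{proof}
    Let $B$ be one, and apply Section \ref{subsect setup} with $S = F$. For general $E \in B$ we have $\Hom(F,E) \neq 0$, and a nonzero morphism embeds $F$ as a subbundle whose quotient $C$ has type $(F,k-1)$. Thus $\nu$ is constant, and the bundles $C$ sweep out a substack $B'$.

    By Proposition \ref{prop cokernel}, at a general point every $\theta \in T_C^\perp B'$ is induced by a balanced Higgs field $\phi$ on $E$ preserving $F$. If $A' \subset C$ is $\theta$-invariant of slope $\mu(F)$, and $A \subset E$ is its preimage, then
    $$
        \tr(\theta|_{A'}) = \tr(\phi|_A) - \tr(\phi|_F) = \rk A' \cdot \frac{\tr\phi}{\rk E}.
    $$
    This applies in particular to $A' = C$, so $B'$ is balanced of type $(F,k-1)$. We may therefore assume that $k = 2$.

    In this case $T$ parametrizes extensions $0 \to F \to E \to C \to 0$ with $C \simeq F$, and it sweeps out $B$. At a general point the Kodaira--Spencer map lifts to $H^1(\calP)$ and has zero image in $H^1(\sEnd\, F) \oplus H^1(\sEnd\, C)$. Hence every Higgs field preserving $F$ is conormal to $B$. The cokernel of
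    $$
        H^0(\calP \otimes K) \longrightarrow H^0(\sEnd\, F \otimes K) \oplus H^0(\sEnd\, C \otimes K)
    $$
    embeds in $H^1(\sHom(C,F) \otimes K) \simeq \CC$. Since $g \geq 2$, there is a nonzero $\omega \in H^0(K)$ such that $(\omega \cdot \mathrm{id}_F, 0)$ lifts. The lift is conormal to $B$ and is not balanced, a contradiction.
\end{proof}

\begin{prop} \label{prop isotypic}
    Let $B$ be a nilpotent substack whose general member $E$ is semistable but not stable. Then the Jordan--H\"older factors of a general $E$ are not all isomorphic.
\end{prop}
\begin{proof}
    Suppose that they are. Choose a chart $U$ of $B$ all of whose members have this property, and let $m: U \to \calN$ be the morphism to the coarse moduli space of semistable bundles. We may assume that $m$ is smooth onto a smooth locally closed subvariety. A component of a fiber of $m$ sweeps out a substack $B_0$ whose general member $E$ has type $(F,k)$, for a fixed $F$ and some $k \geq 2$. We show that $B_0$ is balanced, contradicting Lemma \ref{lem no balanced}.

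    Let $f$ be a regular function on a neighborhood of $[E]$ in $\calN$. Its pullback to $\Bun_n$ has a differential at $E$, which is a Higgs field $df$. By Section \ref{subsubsect families}, $T_EB_0$ is the subspace of $T_EB$ annihilated by all the $df$. Thus every element of $T_E^\perp B_0$ has the form $\phi + df$ with $\phi \in T_E^\perp B$.

    Let $A \subset E$ be a nonzero subbundle of slope $\mu(F)$. It has type $(F,j)$ for some $j$, and $E/A$ has type $(F,k-j)$. On the smooth stack of pairs $A \subset E$, near the given pair, we have the identity $f(E) = f(A \oplus E/A)$. Therefore the linear form $df$ on $H^1(\calP)$ factors through the quotient $H^1(\sEnd\, A) \oplus H^1(\sEnd(E/A))$. This means that $df$ preserves $A$. It also shows that $\tr(df|_A) \in H^0(K) = H^1(\calO)^*$ is the differential at $M = \calO$ of the function
    $$
        M \longmapsto f\big((A \otimes M) \oplus E/A\big) = f\big((F \otimes M)^{\oplus j} \oplus F^{\oplus (k-j)}\big)
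    $$
    on $\Pic^0(X)$. The function $(M_1,\ldots,M_k) \mapsto f(\bigoplus_i F \otimes M_i)$ is symmetric, so this differential is $j$ times a $1$-form that does not depend on $A$.

    Thus $df$ preserves every such $A$ and is balanced. If $\phi+df$ preserves $A$, then so does $\phi$, and $\tr(\phi|_A) = 0$ because $\phi$ is nilpotent. Hence $\phi+df$ is balanced.
\end{proof}

\begin{thm} \label{thm stable}
    Let $g \geq 5$. If an irreducible component of $\Nilp_n$ contains a stable Higgs bundle, then its general point has stable underlying bundle.
\end{thm}
\begin{proof}
    Let $B$ be the corresponding nilpotent substack and $U$ a chart. The general point of the component is stable, so the general $E \in B$ is semistable by Theorem \ref{thm HN}. Suppose that $E$ is not stable. Choose a stable subbundle $F \subset E$ of the same slope, and a subbundle $S \subset E$ of type $(F,j)$ with $j$ maximal. Then $\Hom(F,E/S) = 0$, so $\Hom(S,E/S) = 0$. By Proposition \ref{prop isotypic}, $S \neq E$.

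    It follows that some component of the relative Quot scheme of proper nonzero subbundles $S \subset E_u$ with $\mu(S) = \mu(E_u)$ and $\Hom(S,E_u/S) = 0$ dominates $U$. This scheme is unramified over $U$. So a dense open subset of that component, with its reduced structure, is \'etale over $U$, and is again a chart of $B$. By Proposition \ref{prop invariant}, for general $E$ every $\phi \in T_E^\perp B$ preserves $S$. This contradicts the stability of the general point of the component.
\end{proof}

\subsection{Moduli spaces}

Let $\calM$ be the moduli space of semistable Higgs bundles of rank $n$ and degree $d$, and put $D = n^2(g-1)+1 = \dim\calA$. We use two standard facts: the Hitchin map is proper \cite{Nitsure, Simpson}, and $\calM$ is irreducible of dimension $2D$. For the latter, see \cite[Theorem 11.1]{Simpson} when $d = 0$; in general it follows from the irreducibility of the stack of Higgs bundles of given rank and degree \cite[Sections 1.1 and 2.10]{BD}.

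\begin{thm} \label{thm density}
    Let $g \geq 5$. For every $a \in \calA$, the open subset $T^*\calN^s \cap h^{-1}(a)$ is dense in $h^{-1}(a)$.
\end{thm}
\begin{proof}
    Let $R = \calM \setminus T^*\calN^s$. It is closed and invariant under scaling the Higgs field. We first show that $\dim (R \cap h^{-1}(0)) < D$.

    The stable locus of $\Nilp_n$ in degree $d$ is a $\Gm$-gerbe over the stable locus of $h^{-1}(0)$. The latter therefore has pure dimension $D$, and by Theorem \ref{thm stable} none of its components is contained in $R$. The remaining points of $h^{-1}(0)$ are direct sums of $l \geq 2$ stable nilpotent Higgs bundles of slope $d/n$, of ranks $n_1,\ldots,n_l$. These form finitely many families, each of dimension at most $\sum_i (n_i^2(g-1)+1) < D$. This proves the claim.

    Since $h|_R$ is proper, the set of $a \in \calA$ with $\dim (R \cap h^{-1}(a)) \geq D$ is closed. It is invariant under $\Gm$, which acts on $\calA$ with positive weights, and it does not contain $0$. Hence it is empty. On the other hand, every component of every fiber of $h$ has dimension at least $\dim \calM - \dim \calA = D$. So no such component lies in $R$.
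\end{proof}

\begin{rem}
    Theorem \ref{thm density} also holds for traceless Higgs bundles with fixed determinant. Indeed, tensor product exhibits the product of such a Hitchin fiber with $\Pic^0(X)$ as a finite \'etale cover of the corresponding fiber of $h$.
\end{rem}

\subsection{Jordan types and nilpotent sheaves}

The \textit{Jordan type} of a nilpotent Higgs bundle $(E,\phi)$ is the list of ranks and degrees of the sheaves $\ker \phi^i$. Following \cite{Bozec}, a subsheaf of $E$ is \textit{canonical} if it is obtained by sums and intersections from the sheaves $\ker\phi^i$ and $\mathrm{im}(\phi^j) \otimes K^{-j}$. Its rank and degree depend only on the Jordan type. It is shown in Sections 2 and 3 of \textit{op.\ cit.} that the nilpotent Higgs sheaves of a given Jordan type form a dense locally closed subset of one irreducible component of the nilpotent cone. Moreover, this component contains a semistable point if and only if all nonzero canonical subsheaves have slope at most $d/n$.

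\begin{cor} \label{cor Jordan}
    Let $g \geq 5$. A Jordan type of rank $n$ and degree $d$ is realized by a nilpotent Higgs field on a semistable vector bundle if and only if all of its nonzero canonical subsheaves have slope at most $d/n$.
\end{cor}
\begin{proof}
    The condition is clearly necessary. If it holds, the general Higgs sheaf of that type is a semistable Higgs bundle, and its underlying bundle is semistable by Theorem \ref{thm HN}.
\end{proof}

\begin{cor} \label{cor sheaves}
    Let $g \geq 5$, and let $\mathcal{F}$ be a constructible complex on $\Bun_n$ whose singular support lies in $\Nilp_n$. Then $\mathcal{F}$ vanishes on the locus of stable (resp.\ semistable) bundles if and only if its singular support contains no stable (resp.\ semistable) Higgs bundle.
\end{cor}
\begin{proof}
    The singular support is a conic Lagrangian which projects onto the support of $\mathcal{F}$ \cite{KS}. It is therefore a union of components of $\Nilp_n$. If one of them contains a stable (resp.\ semistable) Higgs bundle, then the support contains a stable (resp.\ semistable) bundle by Theorem \ref{thm stable} (resp.\ Theorem \ref{thm HN}). Conversely, if $E$ lies in the support, then $(E,0)$ lies in the singular support.
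\end{proof}

\begin{rem}
    The hypothesis $g \geq 5$ enters only through the coefficient $(g-4)/2$ in \eqref{eqn key}. All the results of this section hold on any curve of genus $g \geq 2$ for which the conclusion of Theorem \ref{thm vanishing} holds, and we do not know whether it does for $g = 2,3,4$. When $g = 2$, the slope difference $1$ is exactly the value $g-1$ at which $\chi(\sHom(S,Q))$ vanishes, so that case would require an argument with no loss in the estimates.
\end{rem}

\appendix
\section{Sections of vector bundles} \label{appendix}

The bounds in this appendix are known. We derive them in the form used above.

\begin{lem} \label{lem semistable}
    Let $W$ be a semistable bundle of rank $w$ and slope $t$.
    \begin{enumerate}
        \item We have $h^0(W) = 0$ if $t < 0$, \ $h^0(W) \leq w(1+t/2)$ if $0 \leq t \leq 2g-2$, \ and $h^0(W) = w(t+1-g)$ if $t > 2g-2$.
        \item We have $h^0(W) \leq w\max(1,t)$.
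        \item If $t \geq 2$, then $h^0(W \otimes M) \leq w(t-1)$ for general $M \in \Pic^0(X)$.
    \end{enumerate}
\end{lem}
\begin{proof}
    The middle case of (1) is Clifford's theorem for semistable bundles \cite[Theorem 2.1]{BGN}. The other two follow from semistability, Serre duality and Riemann--Roch.

    Statement (2) follows from (1) when $t \geq 2$, and from $H^0(W(-x)) = 0$ when $t < 1$. For $1 \leq t < 2$ we use Mercat's bound \cite{Mercat}. The kernel $M_K$ of the evaluation map $H^0(K) \otimes \calO \to K$ is semistable of slope $-2$ \cite{PR}. Hence $H^0(M_K \otimes W) = 0$, and
    $$
        g \cdot h^0(W) \leq h^0(W \otimes K) = w(t+g-1) \leq gwt.
    $$

    For (3) we may assume $t \leq 2g-2$ by (1), and we use the covering trick of Pardini \cite{Pardini}. Let $M_0 \in \Pic^0(X)$ have order $m$, and let $p: X' \to X$ be the associated connected cyclic \'etale cover. The bundle $p^*W$ is semistable of slope $mt \leq 2g(X')-2$, so
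    $$
        \sum_{i=0}^{m-1} h^0(W \otimes M_0^i) = h^0(p^*W) \leq w(1+mt/2).
    $$
    The general value of $h^0(W \otimes M)$ is the smallest one, so it is at most $w/m + wt/2$. Letting $m$ tend to infinity, we see that it is at most $wt/2 \leq w(t-1)$.
\end{proof}

\begin{cor} \label{cor bounds}
    Every bundle $W$ satisfies $h^0(W) \leq \rk W + \Delta(W)$ and $h^0(W \otimes K) \leq g\rk W + \Delta(W)$.
\end{cor}
\begin{proof}
    Passing to HN graded pieces, we may assume that $W$ is semistable, of rank $w$ and slope $t$. The first inequality is then Lemma \ref{lem semistable}(2). For the second, Lemma \ref{lem semistable}(1) gives $h^0(W \otimes K) \leq gw$ if $t \leq 0$, and $h^0(W \otimes K) = gw + w(t-1)$ if $t > 0$.
\end{proof}

\end{document}
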